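\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\title{A Capacity Criterion for the Stationary Navier--Stokes Equations with
Finite-Energy Data, and Nonexistence in a Bounded Three-Dimensional Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine when Leray's existence theorem for the steady Navier--Stokes
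Dirichlet problem holds for all boundary data of finite energy. We work in a
class of bounded domains that contains Lipschitz domains, outward cusps and
solids of revolution with Lipschitz profile. The theorem holds if and only if
the $H^1$ capacity of every Whitney ball is at least a constant times the square
of its radius. When this condition fails, a generic datum has no finite-energy
solution for any viscosity and any force, even if it is small and carries no
flux. The condition always holds in the plane. It fails in dimension four at
every outward power cusp, and from dimension five on it fails even for the ball.
In dimension three we give an explicit axisymmetric domain, smooth except at one
point, in which arbitrarily small axisymmetric data have no solution with finite
Dirichlet integral. Generic nonexistence also holds in the three-dimensional
half-space. The problem of arbitrary fluxes in smooth bounded three-dimensional
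domains is not settled here.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The Dirichlet problem and its geometric setting}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set and let
$\nu>0$. We consider
\begin{equation}\label{eq:NS}
 \begin{cases}
 -\nu\Delta u+(u\cdot\nabla)u+\nabla P=f&\text{in }\Omega,\\
 \dv u=0&\text{in }\Omega,\\
 u=A&\text{on }\partial\Omega.
 \end{cases}
\end{equation}
The boundary velocity is given by a field in
\[
 \cH=\{A\in H^1(\Omega;\R^n):\dv A=0\}.
\]
On a Lipschitz domain this is the same as prescribing a trace in
$H^{1/2}(\partial\Omega)$ with zero total flux. Let $\cV(\Omega)$ denote the
smooth compactly supported solenoidal fields, and let $V$ be their closure in
the norm $\|\nabla\cdot\|_2$. Write $b(u,v,w)=\int(u\cdot\nabla)v\cdot w$.
For $f\in V'$, a \emph{finite-energy solution} is a field $u\in\cH$ with
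$u-A\in H_0^1(\Omega)$ and
\begin{equation}\label{eq:weak}
 \nu(\nabla u,\nabla\eta)+b(u,u,\eta)=\langle f,\eta\rangle
 \qquad(\eta\in\cV(\Omega)).
\end{equation}
By the Lax--Milgram lemma, the Stokes problem has such a solution in every
bounded domain and every dimension. We ask when the nonlinear problem has one.

Put $d(x)=\dist(x,\partial\Omega)$ and $B_x=B(x,d(x)/2)$, and write $(h)_E$ for
the mean of $h$ over $E$. A point $y\in\partial\Omega$ is the centre of an
\emph{$L$-chart of radius $r$} if, after a rigid motion taking $y$ to the origin,
\[
 \Omega\cap B(0,r)=\{x_n>\varphi(x')\}\cap B(0,r)
\]
for an $L$-Lipschitz function $\varphi$ with $\varphi(0)=0$. Centres of charts
are called \emph{regular}. We call $\Omega$ \emph{admissible} if it has the
following two properties.
\begin{enumerate}[label=(G\arabic*)]
\item There are $L\ge1$ and $\kappa\in(0,1]$ such that each $x\in\Omega$ has a
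nearest boundary point which is the centre of an $L$-chart of radius $\kappa d(x)$.
\item The boundary has finitely many components $\Gamma_0,\dots,\Gamma_N$, and
the regular points of each component form a connected set.
\end{enumerate}
Condition (G1) requires Lipschitz regularity only where an inscribed ball
touches the boundary, and only at the scale of that ball. Bounded Lipschitz
domains are admissible. Lemma~\ref{lem:revolution} gives singular examples.

Fix $\pi_j\in C_c^\infty(\R^n)$ equal to one near $\Gamma_j$ and to zero near
the other components. The fluxes of $A\in\cH$ are
\[
 F_j(A)=\int_\Omega A\cdot\nabla\pi_j .
\]
They do not depend on the choice of $\pi_j$, and their sum is zero. For
$F=(F_0,\dots,F_N)$ with zero sum, $\cH_F$ denotes the closed affine space of
data with these fluxes.

\subsection{Earlier results and the scope of the present work}

Leray \cite{Leray} and Hopf \cite{Hopf} solved \eqref{eq:NS} in dimensions two
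and three when all fluxes vanish. The version for Lipschitz domains and
$H^{1/2}$ traces is presented in \cite{Galdi,KPRbook}. Korobkov, Pileckas and
Russo \cite{KPR} removed the flux restriction in planar and axisymmetric $C^2$
domains. Zhang \cite{Zhang} extended their theorem to Lipschitz boundaries,
$H^{1/2}$ traces and forces in $V'$. Rougher data or boundaries are studied in
\cite{RS,BLS}, and flows in a domain with a cusp in \cite{KKP}. In higher
dimensions, Farwig and Sohr \cite{FS} treat nonhomogeneous data in a class of
very weak solutions.

These are existence results. They do not say whether boundary regularity,
boundedness and low dimension are needed for finite-energy solvability. We show
that none of the three can be dropped, and among admissible domains we find the
exact condition. In particular the axisymmetric theorem of \cite{Zhang} can
become false when the Lipschitz hypothesis is removed at a single point. We are
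not aware of an earlier example of nonexistence for \eqref{eq:NS} with
finite-energy data in a bounded domain.

The obstruction found here is unrelated to fluxes, and our existence statement
assumes that they vanish. It does not occur in bounded Lipschitz domains of
$\R^3$. Thus the paper does not decide Leray's problem with arbitrary fluxes in
such domains.

\subsection{The capacity criterion and the main theorem}

For $x\in\Omega$ define
\[
 \capa(x)=\inf\bigl\{\|h\|_{H^1(\Omega)}^2:\ h\in H^1(\Omega),\ (h)_{B_x}=1\bigr\}.
\]
No boundary condition is imposed on $h$. Our condition is
\begin{equation}\label{eq:C}
 \inf_{x\in\Omega}\frac{\capa(x)}{d(x)^2}>0.
\end{equation}
Equivalently, $d(x)|(h)_{B_x}|\le C\|h\|_{H^1(\Omega)}$ for all $h$ and $x$.
The condition therefore says that the energy of a velocity field controls its
Reynolds number on every Whitney ball.

\begin{theorem}[Capacity criterion]\label{thm:main}
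Let $\Omega\subset\R^n$, $n\ge2$, be admissible.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \eqref{eq:C} holds, then \eqref{eq:NS} has a finite-energy solution for
every $\nu>0$, every $f\in V'$ and every $A\in\cH_0$.
\item If \eqref{eq:C} fails, then each $\cH_F$ contains a dense $G_\delta$ set of
data for which \eqref{eq:NS} has no finite-energy solution, whatever the choice
of $\nu>0$ and $f\in V'$.
\end{enumerate}
\end{theorem}

Part (b) excludes all weak solutions in $H^1$. It assumes no energy inequality,
no symmetry and no integrability of the pressure.

\begin{corollary}[Dependence on the dimension]\label{cor:dimension}
Let $\Omega$ be admissible.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $n=2$, then \eqref{eq:C} holds.
\item If $n=3$, then \eqref{eq:C} holds whenever $\Omega$ is locally the region
above the graph of a continuous function.
\item If $n=4$, then \eqref{eq:C} holds for Lipschitz domains. It fails for the
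cusp $\{0<x_4<1,\ |x'|<x_4^\gamma\}$ for every $\gamma>1$.
\item If $n\ge5$, then \eqref{eq:C} fails. In a bounded Lipschitz domain, the
traces of finite-energy solutions form a meagre subset of the zero-total-flux
subspace of $H^{1/2}(\partial\Omega)$.
\end{enumerate}
\end{corollary}

The second alternative of Theorem~\ref{thm:main} also occurs in dimension three,
where the bad datum can be written down.

\begin{theorem}[An axisymmetric counterexample]\label{thm:example}
There are an admissible axisymmetric domain $\Omega\subset\R^3$ and an
axisymmetric $A\in\cH$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\overline\Omega$ is homeomorphic to a closed ball, and
$\partial\Omega\setminus\{0\}$ is smooth.
\item $A\in C^\infty(\overline\Omega\setminus\{0\})$, and $A\in L^q(\Omega)$ for
every $q<3$.
\item If $\lambda\ne0$, $\nu>0$ and $f\in V'$, then no solenoidal field $u$ with
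$\nabla u\in L^2(\Omega)$ satisfies \eqref{eq:weak} and has trace $\lambda A$ on
$\partial\Omega\setminus\{0\}$.
\end{enumerate}
In the same domain, every datum in $\cH\cap L^3(\Omega)$ has a finite-energy
solution for all $\nu$ and $f$.
\end{theorem}

If the domain is unbounded, the boundary may even be flat.

\begin{theorem}[The half-space]\label{thm:half}
Let $\mathcal D$ be the space of solenoidal $A\in L^6(\R^3_+)$ with
$\nabla A\in L^2$, normed by $\|\nabla A\|_2$. For $A$ in a dense $G_\delta$
subset of $\mathcal D$, problem \eqref{eq:NS} in $\R^3_+$ has no weak solution
with finite Dirichlet integral, for any $\nu>0$ and any $f\in V'$.
\end{theorem}

\subsection{Proof strategy and organization}

Under \eqref{eq:C} we do not have the embedding $H^1(\Omega)\subset L^4(\Omega)$
used in the classical proof. We replace it by estimates on Whitney balls, summed
with the Hardy inequalities of Section~\ref{sec:hardy}.
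Section~\ref{sec:existence} then runs Leray's contradiction argument.

If \eqref{eq:C} fails, data of small energy have arbitrarily large Reynolds
number near some boundary points. A solution of bounded energy has no room for
a boundary layer there. Rescaling therefore produces an inviscid flow in a
half-space that attains the full Dirichlet datum. Section~\ref{sec:half} gives a
datum for which this is impossible, and Section~\ref{sec:nonexistence} concludes
by Baire's theorem. Section~\ref{sec:examples} contains the examples.

\section{Hardy inequalities and boundary constants}\label{sec:hardy}

In Sections~\ref{sec:hardy} and~\ref{sec:existence} the domain is admissible.

\subsection{Boundary cells and Whitney balls}

Put $\sigma=\kappa/(4L)$. For $x\in\Omega$ take the chart given by (G1). In its
coordinates define
\[
 Q_x=\{\xi:\ |\xi'|<\sigma d(x),\ \varphi(\xi')<\xi_n<\varphi(\xi')+\sigma d(x)\},
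\]
and set $E_x=Q_x\cup B(x,d(x))$. Then $E_x\subset\Omega\cap B(x,2d(x))$.
The cell $Q_x$ is a uniformly bi-Lipschitz image of a cylinder. It contains all
points of $\Omega$ within distance $\sigma d(x)/(2L)$ of the centre of the chart.
Hence $|Q_x\cap B(x,d(x))|\ge c\,d(x)^n$, and the Poincar\'e inequalities on the
two sets combine to give
\begin{equation}\label{eq:poincare}
 \|h-(h)_{B_x}\|_{L^s(E_x)}\le Cd(x)\|\nabla h\|_{L^s(E_x)},\qquad s=1,2.
\end{equation}

A function $h\in W^{1,1}_{\rm loc}(\Omega)$ with $\nabla h\in L^1(\Omega)$ has a
trace on the regular part of the boundary. If this trace vanishes, integration
in $\xi_n$ gives $\|h\|_{L^1(Q_x)}\le Cd(x)\|\nabla h\|_{L^1(Q_x)}$. With
\eqref{eq:poincare} we obtain
\begin{equation}\label{eq:pointwise}
 (|h|)_{B_x}\le Cd(x)^{1-n}\int_{\Omega\cap B(x,2d(x))}|\nabla h|.
\end{equation}

By Vitali's lemma choose points $x_i\in\Omega$ such that the balls
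$B(x_i,d(x_i)/10)$ are disjoint and the balls $B_i=B_{x_i}$ cover $\Omega$.
Write $d_i=d(x_i)$. The balls $B_i$ have bounded overlap, and
$d_i/2\le d\le3d_i/2$ on $B_i$.

\subsection{The weighted estimates}

The maximal-function argument in part (i) below is that of \cite{Hajlasz}.
Part (iii) is the mechanism behind the constancy of the Euler pressure on a
wall, a fact due to Kapitanskii and Pileckas \cite{KP} and Amick \cite{Amick}.
See also \cite[Lemma~5.1]{Zhang}.

\begin{lemma}\label{lem:hardy}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $v\in H_0^1(\Omega)$, then $\|v/d\|_2\le C\|\nabla v\|_2$.
\item If $h\in W^{1,1}_{\rm loc}(\Omega)$, $|\nabla h|/d\in L^1(\Omega)$, and $h$
has zero trace on the regular boundary, then
$\int_\Omega|h|/d^2\le C\int_\Omega|\nabla h|/d$.
\item If $p\in W^{1,1}_{\rm loc}(\Omega)$ and $|\nabla p|/d\in L^1(\Omega)$, then
the trace of $p$ is constant on the regular part of each $\Gamma_j$.
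\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the Hardy--Littlewood maximal operator and extend $\nabla v$ by zero.
Poincar\'e's inequality and \eqref{eq:pointwise} give
\[
 \int_{B_i}\frac{|v|^2}{d^2}
 \le C\int_{B_i}|\nabla v|^2+Cd_i^{n-2}(|v|)_{B_i}^2
 \le C\int_{B_i}(M|\nabla v|)^2 .
\]
Summation and the maximal theorem prove (i).

For (ii), \eqref{eq:pointwise} gives
\[
 \int_\Omega\frac{|h|}{d^2}
 \le C\int_\Omega|\nabla h(x)|\sum_{i:\,|x-x_i|<2d_i}d_i^{-1}\,dx .
\]
Every index in the sum has $d_i\ge d(x)/3$, and each dyadic range of $d_i$
contains a bounded number of them. The sum is therefore at most $C/d(x)$.

For (iii), work in a chart and put $\widetilde p(x',t)=p(x',\varphi(x')+t)$ on a
small cylinder. Since $d\le t$ there,
\[
 \int_0^{t_0}\|\nabla_{x'}\widetilde p(\cdot,t)\|_{L^1}\,\frac{dt}{t}<\infty .
\]
Thus $\nabla_{x'}\widetilde p(\cdot,t_k)\to0$ in $L^1$ along some sequence
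$t_k\downarrow0$. The functions $\widetilde p(\cdot,t_k)$ converge in $L^1$ to the
trace, so the trace is locally constant. Now use (G2).
\end{proof}

\section{Existence under the capacity condition}\label{sec:existence}

A cutoff function supported in $B(x,d(x))$ shows that
\begin{equation}\label{eq:capupper}
 \capa(x)\le Cd(x)^{n-2}.
\end{equation}
Hence \eqref{eq:C} forces $n\le4$. We first prove a statement about an
individual datum, which does not assume \eqref{eq:C}.

\begin{proposition}\label{prop:existence}
Let $2\le n\le4$, and let $A\in\cH_0$ satisfy
\begin{equation}\label{eq:littleo}
 d(x)\,|(A)_{B_x}|\longrightarrow0\qquad\text{as }d(x)\to0.
\end{equation}
Then \eqref{eq:NS} has a finite-energy solution for every $\nu>0$ and $f\in V'$.
\end{proposition}

In the next two lemmas $A$ is as in this proposition.

\subsection{The datum as a compact multiplier}

Put $\tau(x)=d(x)^{1-n/4}\|A\|_{L^4(B_x)}$. The Sobolev--Poincar\'e inequality gives
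\[
 \tau(x)\le C\bigl(d(x)|(A)_{B_x}|+d(x)^{2-n/2}\|\nabla A\|_{L^2(B_x)}\bigr).
\]
By \eqref{eq:littleo} and absolute continuity of the integral, $\tau$ is bounded
and tends to zero as $d(x)\to0$.

\begin{lemma}\label{lem:multiplier}
The map $v\mapsto A\otimes v$ is compact from $H_0^1(\Omega)$ to $L^2(\Omega)$.
\end{lemma}

\begin{proof}
The H\"older and Sobolev inequalities on $B_i$ give
\[
 \|A\otimes v\|_{L^2(B_i)}
 \le C\tau(x_i)\bigl(\|\nabla v\|_{L^2(B_i)}+\|v/d\|_{L^2(B_i)}\bigr).
\]
By Lemma~\ref{lem:hardy}(i),
\[
 \|A\otimes v\|_{L^2(\{d<\delta\})}\le C\sup_{d(x)<2\delta}\tau(x)\,\|\nabla v\|_2 .
\]
On $\{d\ge\delta\}$ the field $A$ is a limit in $L^4$ of bounded fields. Since
$H_0^1\subset L^4$, the map is a norm limit of multiplications by bounded fields.
These are compact by Rellich's theorem.
\end{proof}

In particular $b(A,A,\cdot)$ is bounded on $V$. So is $b(u,u,\cdot)$ for every
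$u\in A+V$.

\subsection{The work of an Euler pressure}

\begin{lemma}\label{lem:work}
If $v\in V$ and $b(v,v,\eta)=0$ for all $\eta\in\cV(\Omega)$, then $b(v,v,A)=0$.
\end{lemma}

\begin{proof}
By de Rham's theorem, $(v\cdot\nabla)v=-\nabla p$ with
$p\in W^{1,4/3}_{\rm loc}(\Omega)$. Lemma~\ref{lem:hardy}(i) gives
$|\nabla p|/d\in L^1$. Let $p_j$ be the constants from
Lemma~\ref{lem:hardy}(iii), and set $h=p-\sum_jp_j\pi_j$. Since $\nabla\pi_j$
vanishes near $\partial\Omega$, Lemma~\ref{lem:hardy}(ii) applies to $h$.

As $n\le4$, we have $W^{1,1}(B_i)\subset L^{4/3}(B_i)$. Scaling yields
\[
 \int_{B_i}\frac{|h||A|}{d}
 \le Cd_i^{-1}\|A\|_{L^4(B_i)}\|h\|_{L^{4/3}(B_i)}
 \le C\tau(x_i)\int_{B_i}\Bigl(\frac{|\nabla h|}{d}+\frac{|h|}{d^2}\Bigr).
\]
Hence $|h||A|/d\in L^1(\Omega)$. Also $A\cdot\nabla h\in L^1(\Omega)$, by
Lemma~\ref{lem:multiplier}.

Let $\zeta_\delta=\min\{1,(d/\delta-1)_+\}$. The function $\zeta_\delta h$ lies in
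$W^{1,4/3}$ and has compact support in $\Omega$. Since $A\in L^4_{\rm loc}$ is
solenoidal,
\[
 \Bigl|\int_\Omega\zeta_\delta A\cdot\nabla h\Bigr|
 =\Bigl|\int_\Omega hA\cdot\nabla\zeta_\delta\Bigr|
 \le2\int_{\{\delta<d<2\delta\}}\frac{|h||A|}{d}\longrightarrow0 .
\]
Thus $\int A\cdot\nabla h=0$, and $b(v,v,A)=-\sum_jp_jF_j(A)=0$.
\end{proof}

\subsection{Continuation and passage to the limit}

\begin{proof}[Proof of Proposition~\ref{prop:existence}]
Choose increasing finite-dimensional spaces $V_m\subset\cV(\Omega)$ whose union
is dense in $V$. For $\lambda\in[0,1]$ consider $w\in V_m$ such that
\begin{equation}\label{eq:galerkin}
 \nu(\nabla w,\nabla\eta)
 +\lambda\bigl[\nu(\nabla A,\nabla\eta)+b(A+w,A+w,\eta)-\langle f,\eta\rangle\bigr]=0
 \qquad(\eta\in V_m).
\end{equation}
We claim that, for some integer $R\ge1$, there is no solution with
$\|\nabla w\|_2=R$ and $m\ge R$.

Otherwise there are solutions $w_k$, with parameters $\lambda_k$ and $m_k\ge k$,
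such that $\|\nabla w_k\|_2=k$. Along a subsequence,
$v_k=w_k/k\rightharpoonup v$ in $V$ and $\lambda_k\to\lambda$. Testing with $w_k$
and dividing by $k^2$ gives
\[
 \nu=\lambda_kb(v_k,v_k,A)+O(1/k).
\]
Lemma~\ref{lem:multiplier} allows passage to the limit, so
$\nu=\lambda b(v,v,A)$. In particular $\lambda>0$.

Next divide \eqref{eq:galerkin} by $k^2$ with $\eta$ fixed. In the limit
$b(v,v,\eta)=0$ for $\eta\in\bigcup_mV_m$. Since $H_0^1\subset L^4$, the same holds
for all $\eta\in V$. Lemma~\ref{lem:work} now gives $\nu=0$, and the claim follows.

By homotopy invariance of the Brouwer degree, \eqref{eq:galerkin} with
$\lambda=1$ has a solution of norm less than $R$ for each $m\ge R$. Let $w$ be a
weak limit point of these solutions. Then $u=A+w$ satisfies \eqref{eq:weak} for
$\eta\in\bigcup_mV_m$. Every term is continuous in $\eta\in V$, so $u$ is a
finite-energy solution.
\end{proof}

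\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By \eqref{eq:C}, the functionals $h\mapsto d(x)(h)_{B_x}$ are uniformly bounded on
$H^1(\Omega)$. On bounded functions they tend to zero as $d(x)\to0$. Bounded
functions are dense in $H^1(\Omega)$, by truncation. Hence every $A\in\cH$
satisfies \eqref{eq:littleo}, and Proposition~\ref{prop:existence} applies.
\end{proof}

\section{Two obstructions in a half-space}\label{sec:half}

Let $n\ge3$ and $\Pi=\{x_n>0\}$. Choose $\psi\in C_c^\infty(\R^{n-1})$ equal to
$x_2+x_1^3$ near the origin, and put
$a=(\partial_2\psi,-\partial_1\psi,0,\dots,0)$. Near the origin
$(a\cdot\nabla)a=(0,-6x_1,0,\dots,0)$, which is not a gradient. Hence there is
$\xi\in\cV(\R^{n-1})$ with
\begin{equation}\label{eq:nongradient}
 \int_{\R^{n-1}}(a\cdot\nabla)a\cdot\xi\ne0 .
\end{equation}
Fix $\vartheta\in C_c^\infty(\R)$ with $\vartheta(0)=1$, and define
\begin{equation}\label{eq:bump}
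 W(x)=(\vartheta(x_n)a(x'),0)\in\cV(\R^n).
\end{equation}

\begin{lemma}\label{lem:obstruction}
Let $z\in H^1_{\rm loc}(\R^n;\R^n)$ vanish outside $\Pi$, with
$\nabla z\in L^2$ and $\dv z=0$. Let $\varepsilon\ne0$ and $w=\varepsilon W+z$.
Then neither of the following statements holds.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item For some unit vector $e$, $\int_\Pi\partial_ew\cdot\eta=0$ for all
$\eta\in\cV(\Pi)$.
\item $\int_\Pi(w\cdot\nabla)w\cdot\eta=0$ for all $\eta\in\cV(\Pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose (I) holds. Then $\partial_iw_k-\partial_kw_i$ is constant in $\Pi$ along
lines parallel to $e$. Such a line, if it meets $\Pi$, does so in a set of
infinite length. Since $\nabla w\in L^2$, the field $w$ is curl-free in $\Pi$.
It is also solenoidal, hence harmonic.

The component $w_n$ has zero trace. Its odd extension is an entire harmonic
function with square-integrable gradient, so $w_n=0$. Consequently
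$\partial_nw_i=\partial_iw_n=0$. Using $\nabla w\in L^2$ again, we find that $w$ is
constant in $\Pi$. Its trace $\varepsilon(a,0)$ is not constant, a contradiction.

Suppose (II) holds. Take $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and
$\int\chi=1$, and put
\[
 \eta_k=(k\chi(kx_n)\xi(x'),0)\in\cV(\Pi).
\]
Since $W_n=0$, we have $|\eta_k|+|(W\cdot\nabla)\eta_k|\le C/x_n$. Expanding
$(w\cdot\nabla)w$ and integrating one term by parts gives
\[
 \varepsilon^2\int_\Pi(W\cdot\nabla)W\cdot\eta_k
 =-\int_\Pi(z\cdot\nabla)w\cdot\eta_k
  +\varepsilon\int_\Pi(W\cdot\nabla)\eta_k\cdot z .
\]
The right side is bounded in absolute value by
\[
 C\int_{\operatorname{supp}\xi\times(0,1/k)}\frac{|z|}{x_n}\,(|\nabla w|+1).
\]
This tends to zero, because $z/x_n\in L^2(\Pi)$ by Hardy's inequality. The left
side tends to $\varepsilon^2$ times the integral in \eqref{eq:nongradient}, a
contradiction.
\end{proof}

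\section{Nonexistence when the capacity condition fails}\label{sec:nonexistence}

Let $\Omega$ be admissible and suppose that \eqref{eq:C} fails. In the plane
$\capa(x)\ge|B_x|=\pi d(x)^2/4$, so $n\ge3$.

\subsection{Bounded flux carriers}

For each $j$ choose a small ball $O_j$, centred at a regular point of $\Gamma_j$,
on which $\pi_i=\delta_{ij}$ for all $i$. Choose $q_j\in O_j\setminus\overline\Omega$.
For $j\ge1$ join $q_0$ to $q_j$ by a polygonal path in $\Omega\cup O_0\cup O_j$,
and mollify its tangent vector measure with a sufficiently narrow kernel.

The result is a field $Y_j\in C_c^\infty(\Omega\cup O_0\cup O_j)$ whose divergence
is supported near $q_0$ and $q_j$. Thus $Y_j|_\Omega\in\cH$, and
\[
 F_i(Y_j)=\int_{\R^n}Y_j\cdot\nabla\pi_i=\delta_{ij}-\delta_{i0}.
\]
Every flux vector with zero sum is therefore attained by a linear combination of
these bounded fields.

\subsection{Boundary points of large Reynolds number}

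Given $y_j\in\partial\Omega$, $r_j>0$ and $c_j\in\R^n$, write
\[
 \Omega_j=r_j^{-1}(\Omega-y_j),\qquad
 (T_ju)(x)=r_j^{n/2-1}\bigl(u(y_j+r_jx)-c_j\bigr).
\]
The map $T_j$ preserves the Dirichlet integral. For an open half-space $\Pi$ we
write $\Omega_j\to\Pi$ if each compact subset of $\Pi$ eventually lies in
$\Omega_j$, and each compact subset of $\R^n\setminus\overline\Pi$ is eventually
disjoint from $\Omega_j$.

\begin{lemma}\label{lem:scales}
For every $A$ in a dense subset of $\cH_F$ there are $y_j$, $c_j$ and $r_j\to0$
such that $\Omega_j$ converges to a half-space $\Pi$ with $0\in\partial\Pi$,
$T_jA\to0$ in $H^1_{\rm loc}(\Pi)$, and one of the following holds:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $n\le4$ and $r_j|c_j|\to\infty$;
\item $c_j=0$ and $r_j^{2-n/2}\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The case $n\ge5$.} Let $A$ be arbitrary. Take $y_j=y$, where $y$ is a
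regular point at which the boundary graph is differentiable. Take $c_j=0$ and any
$r_j\to0$. Near $y$ we have $A\in L^{2n/(n-2)}$. Both this norm and the Dirichlet
norm are invariant under the rescaling, so $T_jA\to0$ locally. This gives (II).

\emph{The case $n=3,4$: choice of the datum.} There are $x_k\in\Omega$ and scalar
functions $h_k$ such that
\[
 \|h_k\|_{H^1}=1,\qquad d_k|(h_k)_{B_{x_k}}|\to\infty,\qquad d_k=d(x_k).
\]
Solve on the whole space for $Z_k=\nabla\Delta^{-1}(\mathbf 1_\Omega\partial_1h_k)$.
Then $\|\nabla Z_k\|_2+\|Z_k\|_{2n/(n-2)}\le C$, and hence
\[
 d_k|(Z_k)_{B_{x_k}}|\le Cd_k^{2-n/2}\le C.
\]
The fields $h_ke_1-Z_k$ are bounded in $\cH$. We remove their fluxes by
subtracting bounded combinations of the $Y_j$. This shows that the maps
$A\mapsto d_k(A)_{B_{x_k}}$ are not uniformly bounded on $\cH_0$.

By the Banach--Steinhaus theorem, $\sup_kd_k|(A)_{B_{x_k}}|=\infty$ for a dense
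set of $A\in\cH_0$. Adding a bounded flux carrier gives the same in $\cH_F$.
Fix such an $A$, and pass to a subsequence along which
$d_k|(A)_{B_{x_k}}|\to\infty$. Then $d_k\to0$, so
\[
 \epsilon_k:=\|\nabla A\|_{L^2(E_{x_k})}\longrightarrow0 .
\]

\emph{The case $n=3,4$: choice of the scales.} Divide the coordinates of the chart
attached to $x_k$ by $d_k$, and let $\phi_k$ be the resulting graph function.
Along a subsequence the rotations defining the charts converge, and
$\phi_k\to\phi$ uniformly on the unit ball. The limit is Lipschitz, so it is
differentiable at some $\xi_0$ with $|\xi_0|<\sigma/2$.

For each $j$ choose $k=k(j)\ge j$ such that
\[
 \sup_{|\xi|\le1}|\phi_k-\phi|\le j^{-2},\qquad
 \epsilon_k\le j^{-2},\qquad d_k|(A)_{B_{x_k}}|\ge j^2 .
\]
Let $y_j$ be the boundary point with scaled coordinates $(\xi_0,\phi_k(\xi_0))$.
Put $r_j=d_k/j$ and $c_j=(A)_{B_{x_k}}$. Then $r_j|c_j|\ge j$. The functions
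\[
 j\bigl(\phi_k(\xi_0+\xi/j)-\phi_k(\xi_0)\bigr)
\]
converge locally uniformly to $D\phi(\xi_0)\xi$, so $\Omega_j$ converges to a
half-space $\Pi$. If $E\subset\Pi$ is compact, then $y_j+r_jE\subset Q_{x_k}$ for
large $j$. By \eqref{eq:poincare},
\[
 \|T_jA\|_{L^2(E)}+\|\nabla T_jA\|_{L^2(E)}\le(Cj+1)\epsilon_k\longrightarrow0 .
\]
This gives (I).
\end{proof}

\subsection{The category argument}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
For $K\in\mathbb N$ let $S_K$ be the set of $A\in\cH_F$ for which there is
$u\in\cH$ with
\begin{equation}\label{eq:SK}
 u-A\in H_0^1,\qquad \|u\|_{H^1}\le K,\qquad
 |b(u,u,\eta)|\le K\|\nabla\eta\|_2\quad(\eta\in\cV(\Omega)).
\end{equation}
By \eqref{eq:weak}, a datum that has a solution for some $\nu$ and $f$ lies in
some $S_K$. Each $S_K$ is closed, by weak compactness in $H^1$ and strong
compactness in $L^2_{\rm loc}$. By Baire's theorem it suffices to show that $S_K$
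has empty interior.

Suppose not. Choose an interior point $A$ to which Lemma~\ref{lem:scales}
applies, and rotate so that $\Pi=\{x_n>0\}$. With $W$ from \eqref{eq:bump}, put
\[
 W_j(x)=r_j^{1-n/2}W\bigl((x-y_j)/r_j\bigr).
\]
For large $j$ these fields have zero fluxes and satisfy
$\|W_j\|_{H^1(\Omega)}\le\|W\|_{H^1(\R^n)}$. Hence $A+\varepsilon W_j\in S_K$ for a
fixed small $\varepsilon>0$. Let $u_j$ be corresponding fields in \eqref{eq:SK},
and set
\[
 w_j=T_ju_j,\qquad z_j=w_j-T_jA-\varepsilon W\in H_0^1(\Omega_j).
\]

Extend $z_j$ by zero. These fields are solenoidal, have bounded Dirichlet
integrals, and eventually vanish on each compact subset of
$\R^n\setminus\overline\Pi$. Along a subsequence they converge weakly in
$H^1_{\rm loc}(\R^n)$ to a field $z$ satisfying the hypotheses of
Lemma~\ref{lem:obstruction}. Therefore $w_j\to w=\varepsilon W+z$ weakly in
$H^1_{\rm loc}(\Pi)$ and strongly in $L^2_{\rm loc}(\Pi)$.

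Fix $\eta\in\cV(\Pi)$. For large $j$ we may use $r_j^{1-n/2}\eta((x-y_j)/r_j)$ in
\eqref{eq:SK}. After changing variables,
\begin{equation}\label{eq:rescaled}
 \Bigl|\,r_j\int_\Pi(c_j\cdot\nabla)w_j\cdot\eta
 +r_j^{2-n/2}\int_\Pi(w_j\cdot\nabla)w_j\cdot\eta\Bigr|\le K\|\nabla\eta\|_2 .
\end{equation}
In case (I) of Lemma~\ref{lem:scales}, assume $c_j/|c_j|\to e$ and divide by
$r_j|c_j|$. The limit is statement (I) of Lemma~\ref{lem:obstruction}. In case
(II), divide by $r_j^{2-n/2}$. The limit is statement (II). Both are impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Define $S_K\subset\mathcal D$ as in \eqref{eq:SK}, now requiring that $u$ be
solenoidal, that $u-A$ have zero trace, and that $\|\nabla u\|_2\le K$. These sets
are again closed and contain all solvable data.

Suppose that $A$ is an interior point of $S_K$. Take $y_j=0$, $c_j=0$ and
$r_j\to\infty$. Then $\Omega_j=\Pi$. Since $A\in L^6$ and $\nabla A\in L^2$, we have
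$T_jA\to0$ in $H^1$ on compact subsets of the open half-space. The fields $W_j$
have constant norm in $\mathcal D$. The preceding argument therefore gives
\eqref{eq:rescaled}, with $r_j^{2-n/2}=r_j^{1/2}\to\infty$. Its limit is statement
(II) of Lemma~\ref{lem:obstruction}, a contradiction.
\end{proof}

\section{Examples and the axisymmetric counterexample}\label{sec:examples}

\subsection{Solids of revolution and the role of the dimension}

\begin{lemma}\label{lem:revolution}
Let $\Omega$ be a bounded domain whose boundary points other than $0$ are regular.
Suppose that
\[
 \Omega\cap\{x_n<t_0\}=\{0<x_n<t_0,\ |x'|<g(x_n)\},
\]
where $g$ is $M$-Lipschitz on $[0,t_0]$, positive on $(0,t_0]$, and $g(0)=0$.
Then $\Omega$ satisfies \textup{(G1)}.
\end{lemma}

\begin{proof}
Let $y$ be a boundary point nearest to $x\in\Omega$. If $y_n\ge t_0/2$,
compactness provides a chart of uniform radius and Lipschitz constant.

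Otherwise an inscribed ball of radius $r=\min\{d(x),t_0/4\}\ge c\,d(x)$ touches the
boundary at $y$ and lies below height $t_0$. Put $\theta=(2+2M)^{-2}$. Within
distance $\theta r$ of the height $y_n$, this ball has a horizontal section of
radius at least $\sqrt\theta\,r$. Hence
\[
 |y'|=g(y_n)\ge(\sqrt\theta-M\theta)r\ge c\,d(x).
\]
Rotate so that $y'=g(y_n)e_1$. In the ball $B(y,g(y_n)/(4+4M))$ the domain is
given by
\[
 x_1<\bigl(g(x_n)^2-x_2^2-\dots-x_{n-1}^2\bigr)^{1/2}.
\]
There the right side has a Lipschitz constant depending only on $M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dimension}]
Part (i) was observed at the start of Section~\ref{sec:nonexistence}.

In (ii) it suffices to consider small $d(x)$. There is $\ell>0$ such that, for
each such $x$, some unit vector $e$ satisfies $B_x+te\subset\Omega$ for
$0\le t\le\ell$. Apply the one-dimensional Sobolev inequality to
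$t\mapsto(h)_{B_x+te}$. Since $n=3$,
\[
 |(h)_{B_x}|^2
 \le\frac{C}{|B_x|}\int_0^\ell\int_{B_x+te}(|h|^2+|\nabla h|^2)
 \le Cd(x)^{-2}\|h\|_{H^1(\Omega)}^2 .
\]

In (iii), Lipschitz domains satisfy \eqref{eq:C} because $H^1\subset L^4$. The cusp
is admissible by Lemma~\ref{lem:revolution}. At $x=te_4$, with $t$ small, we have
$d(x)\ge ct^\gamma$. A cutoff function of $x_4/t$ gives
$\capa(x)\le Ct^{3\gamma-1}$. Thus $\capa(x)/d(x)^2\le Ct^{\gamma-1}\to0$.

The first assertion of (iv) follows from \eqref{eq:capupper}. For the second,
define $S_K$ in all of $\cH$. The proof of Theorem~\ref{thm:main}(b) shows that it
is closed and has empty interior. On a Lipschitz domain, membership in $S_K$
depends only on the trace. The trace map is a bounded linear surjection from $\cH$
onto the zero-total-flux subspace of $H^{1/2}(\partial\Omega)$, hence is open.
The image of $S_K$ is therefore closed and has empty interior.
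\end{proof}

\subsection{Construction of the domain and the datum}

The domain is a smooth version of the classical rooms and passages
\cite{Fraenkel,Mazya}. Write $x=(x',z)\in\R^2\times\R$. For $j\ge10$ put
\[
 z_j=2^{-j},\qquad r_j=2^{-j^2},\qquad U_j=32^j/r_j .
\]
Fix $\beta\in C_c^\infty(-3,3)$ with $0\le\beta\le1$ and $\beta=1$ on $[-2,2]$.
Fix also a nonzero $\phi\in C_c^\infty(-1,1)$. Define
\[
 g_0(z)=e^{-1/z}\sqrt{1-z},\qquad
 g(z)=g_0(z)+\sum_{j\ge10}\bigl(r_j-g_0(z)\bigr)\beta\Bigl(\frac{z-z_j}{r_j}\Bigr),
\]
and let
\[
 \Omega=\{0<z<1,\ |x'|<g(z)\}.
\]
The intervals $I_j=(7z_j/8,9z_j/8)$ are disjoint, and $g_0\le g\le r_j$ on $I_j$.
Thus $g$ is smooth and positive on $(0,1)$, and it is Lipschitz on $[0,1/2]$ with
$g(0)=0$. The function $g^2$ has a simple zero at $z=1$, so
$\partial\Omega\setminus\{0\}$ is smooth. Rescaling the horizontal sections maps
$\overline\Omega$ homeomorphically onto a ball. By Lemma~\ref{lem:revolution},
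$\Omega$ is admissible.

The datum is
\[
 A=h(z)e_3-\tfrac12h'(z)(x_1,x_2,0)+k(z)(-x_2,x_1,0),
\]
where
\[
 h(z)=\sum_{j\ge10}U_j\,\beta\Bigl(\frac{24(z-z_j)}{z_j}\Bigr),\qquad
 k(z)=\sum_{j\ge10}2^{-j}r_j^{-3/2}\phi\Bigl(\frac{z-z_j}{r_j}\Bigr).
\]
It is solenoidal, axisymmetric and smooth on $\overline\Omega\setminus\{0\}$.
It vanishes unless $z$ lies in some $I_j$.

The part of $\Omega$ with $|z-z_j|<3r_j$ has volume at most $Cr_j^3$. There
$h=U_j$, $|A|\le CU_j$ and $|\nabla A|\le C2^{-j}r_j^{-3/2}$. This part contributes
at most $C4^{-j}$ to $\int|\nabla A|^2$, and at most $C32^{jq}r_j^{3-q}$ to
$\int|A|^q$. The rest of $\Omega\cap\{z\in I_j\}$ has volume at most
$\pi\exp(-2^j)$, and there $|A|+|\nabla A|\le C4^jU_j$. All these contributions are
summable when $q<3$. Hence $A\in\cH$, and Theorem~\ref{thm:example}(i) and (ii) hold.

\subsection{The boundary-layer contradiction}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:example}]
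Suppose that $u$ is a solution of the kind excluded in (iii). Constants below may
depend on $u,\lambda,\nu,f$, but not on $j$ or $\delta$. On the cylinder
$Z=\{|y'|<1,\ |y_3|<2\}$, with cylindrical coordinates $(\varrho,\theta,y_3)$, put
\[
 w_j(y)=r_j^{1/2}\bigl(u(z_je_3+r_jy)-\lambda U_je_3\bigr).
\]
Then $\|\nabla w_j\|_{L^2(Z)}\le\|\nabla u\|_2$, and the trace of $w_j$ on
$\varrho=1$ is $\lambda2^{-j}\phi(y_3)e_\theta$. Hence $\|w_j\|_{H^1(Z)}\le C$.

Rescale \eqref{eq:weak} as in \eqref{eq:rescaled}. The transport term has
coefficient $\lambda U_jr_j=\lambda32^j$, and the quadratic term has coefficient
$r_j^{1/2}\le1$. Therefore
\begin{equation}\label{eq:transport}
 \Bigl|\int_Zw_j\cdot\partial_3\eta\Bigr|\le C\,32^{-j}\|\nabla\eta\|_2
 \qquad(\eta\in\cV(Z)).
\end{equation}

Define
\[
 m_j(\varrho)=\int_{-2}^2\int_0^{2\pi}(w_j\cdot e_\theta)\,\phi''(y_3)\,d\theta\,dy_3 .
\]
The boundary condition and the Cauchy--Schwarz inequality give
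\[
 m_j(1)=-2\pi\lambda2^{-j}\|\phi'\|_2^2,\qquad
 |m_j(\varrho)-m_j(1)|\le C(1-\varrho)^{1/2}\quad(\tfrac12\le\varrho\le1).
\]
For $0<\delta<1/2$ choose $\chi_\delta\in C_c^\infty(1-\delta,1)$ with
$\chi_\delta\ge0$, $\int\chi_\delta=1$ and $|\chi_\delta'|\le C\delta^{-2}$. The field
\[
 \eta=\varrho^{-1}\chi_\delta(\varrho)\phi'(y_3)e_\theta
\]
belongs to $\cV(Z)$ and satisfies $\|\nabla\eta\|_2\le C\delta^{-3/2}$. For this
field the integral in \eqref{eq:transport} equals $\int\chi_\delta m_j\,d\varrho$.
Since $\lambda\ne0$, it follows that
\[
 2^{-j}\le C\bigl(\delta^{1/2}+32^{-j}\delta^{-3/2}\bigr).
\]
Take the Prandtl thickness $\delta=32^{-j/2}$. We obtain $2^{-j}\le C2^{-5j/4}$,
which is false for large $j$. This proves (iii). No symmetry of $u$ was used.

Finally, $\partial\Omega$ is connected, so $\cH=\cH_0$. If
$\widetilde A\in\cH\cap L^3(\Omega)$, then
\[
 d(x)|(\widetilde A)_{B_x}|\le C\|\widetilde A\|_{L^3(B_x)}\longrightarrow0
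 \qquad\text{as }d(x)\to0.
\]
Proposition~\ref{prop:existence} gives the last assertion of the theorem.
\end{proof}

\end{document}
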